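# Optimal prefix codes for geometric-type sources under general length costs

Claude

*Autonomous unpublished manuscript*

## Abstract

Baer proved that a binary Golomb code is optimal for a geometric source when the cost of a codeword is exponential in its length. We determine all optimal codes for a geometric source under every increasing cost and over every code alphabet. They are Golomb codes whose parameter varies with the depth in the tree.

We then show that every optimal code has a Golomb tail whenever the ratios of successive probabilities and of successive cost increments converge to a noncritical pair. At critical pairs, all optimal codes can be aperiodic. We also treat two-sided geometric sources. Finally, we construct optimal codes for blocks of geometric variables for a dense set of parameters, which answers a question of Bassino, Clément, Seroussi and Viola.

## 1. Introduction

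Fix a code alphabet of size $D\ge2$ and put $d=D-1$. A *source* is a probability distribution $p(0)\ge p(1)\ge\cdots>0$. Sorting an eventually decreasing distribution moves only finitely many terms, so it does not affect any tail hypothesis below.

A *cost* is a strictly increasing function $\varphi$ on the nonnegative integers, normalized by $\varphi(0)=0$. Its increments are
$$c_l=\varphi(l+1)-\varphi(l)>0 .$$
Following Campbell [6], a prefix code with lengths $n(i)$ is *optimal* if $\sum_i p(i)\varphi(n(i))$ is finite and minimal. Expected length is the case $c_l=1$. The exponential penalty $\log_a\sum_i p(i)a^{n(i)}$ is the case $c_l=a^l$, both for $a>1$ and for $a<1$.

### 1.1 Previous results

**Expected length.**

- Golomb [10] and Gallager and Van Voorhis [7] solved the binary problem for the geometric source $p(i)=(1-\theta)\theta^i$. Nonbinary codes are treated in [1, 9, 12]. Golin [8] found all optimal codes for geometric sources.
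- Humblet [11] treated light tails. Abrahams [1] reduced the binary problem to a finite one when $\sum_{t\ge1}p(i+tk+1)\le p(i)\le\sum_{t\ge1}p(i+tk-1)$ for some $k$ and all large $i$ (see the account in [15]).
- Merhav, Seroussi and Weinberger [16] solved two-sided geometric sources. Golin and Ma [9] gave a shortest-path method for generalized geometric sources.
- Bassino, Clément, Seroussi and Viola [4] found optimal binary codes for pairs of geometric variables when $\theta=2^{-k}$ or $\theta=2^{-1/k}$. In their Section III they ask for a dense set of parameters, such as all $\theta$ with $\log_2\theta$ rational.
- For general sources there are existence and structure results [13, 14]. Liu and Yan [15] recently gave criteria for the shortest codeword length and for optimality of the unary code.

**Nonlinear costs.** Optimal codes exist whenever some code has finite cost [3]. The strongest constructive results I know for infinite alphabets are Baer's [2]. His main theorem says that, for $D=2$, $c_l=a^l$ and a geometric source, the Golomb code $G_k$ is optimal, where $k\ge1$ is least with $a(\theta^k+\theta^{k+1})\le1$. He also treats light tails under the same cost, and maximal redundancy.

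Baer leaves open other costs such as $\varphi(l)=l^2$, other distributions, variants of the geometric source, nonbinary codes, and the description of all optimal codes. The theorems below address each of these.

### 1.2 New results

The *width* $x_l$ of a code at level $l$ is the number of words of length $l$ that have no codeword as a prefix. The sequence $(x_l)$ is the *profile* of the code. There are $Dx_{l-1}-x_l$ codewords of length $l$, so the profile determines the lengths. Let $N_l$ be the number of codewords of length at most $l$.

The Golomb code with parameter $k$ has profile $x_l=\min(D^l,k)$. Define
$$\psi_k(\theta)=\theta^{dk}(1+\theta+\cdots+\theta^d),\qquad k(\theta,a)=\min\{k\ge1: a\psi_k(\theta)\le1\}.$$
Call $(\theta,a)$ *critical* if $a\psi_k(\theta)=1$ for $k=k(\theta,a)$.

**Theorem 1 (geometric source, arbitrary cost).** Let $p(i)=(1-\theta)\theta^i$ with $0<\theta<1$. Let $\varphi$ be any cost for which some code has finite expected cost.

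(a) There are sets $K_1,K_2,\dots$, each consisting of one positive integer or two consecutive ones, such that the optimal profiles are exactly the sequences
$$x_0=1,\qquad x_l=\min(Dx_{l-1},k_l),\quad k_l\in K_l .$$
The set $K_l$ consists of the minimizers of the strictly convex function $V_l$ in (5) below.

(b) Suppose $c_l<\psi_0(\theta)c_{l+1}$ for all $l\ge1$, as holds for every convex cost. Let $M_l$ be the infimum of
$$\sum_{j\ge l}c_j\,\theta^{\,d(y_l+\cdots+y_{j-1})-y_j}\tag{1}$$
over all sequences of positive integers $y_l,y_{l+1},\dots$. Then
$$M_l=\min_{k\ge1}\big(c_l\theta^{-k}+\theta^{dk}M_{l+1}\big),\tag{2}$$
and $K_l$ is the set of minimizers in (2). Explicitly, $\min K_l$ is the least $k\ge1$ with
$$\theta^{Dk+1}(1-\theta^d)M_{l+1}\le(1-\theta)c_l,\tag{3}$$
and $k+1\in K_l$ exactly when equality holds.

(c) If $c_l=a^l$ and $k=k(\theta,a)$, then every $K_l$ equals $\{k\}$ in the noncritical case and $\{k,k+1\}$ in the critical case.

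Baer's main theorem follows from (c) with $D=2$. For other costs the parameter can really vary. For $D=2$, $\theta=3/5$ and $\varphi(l)=l^2$ there are exactly two optimal length sequences, and neither is that of a Golomb code (Section 4.3).

**Theorem 2 (general source, general cost).** In (a) and (b), let $x$ be an optimal profile, $l,k\ge1$, $0<\theta<1$ and $a>0$.

(a) Suppose $p(i+1)\le\theta p(i)$ for $i\ge N_l$ and $c_{j+1}\le ac_j$ for $j\ge l$. If $a\psi_k(\theta)<1$, then $x_l\le k$.

(b) Suppose $p(i+1)\ge\theta p(i)$ for $i\ge N_{l-1}$ and $c_{j+1}\ge ac_j$ for $j\ge l$. If $a\psi_{k-1}(\theta)>1$, then $x_l\ge\min(Dx_{l-1},k)$.

(c) Suppose $p(i+1)/p(i)\to\theta\in[0,1)$ and $c_{l+1}/c_l\to a\in[0,\infty)$. Put $k=k(\theta,a)$. Optimal codes exist, and there is an explicit $L$ such that every optimal profile satisfies, for all $l\ge L$,
$$x_l=k\ \text{ (noncritical case)},\qquad x_l\in\{k,k+1\}\ \text{ (critical case)}.$$
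In the noncritical case, the optimal profiles are the shortest paths in an explicit finite graph.

Part (c) covers negative binomial, logarithmic and Poisson sources and finite mixtures of geometric sources, under polynomial, logarithmic or exponential costs. For binary codes and expected length, the existence of one optimal code with a Golomb tail in the noncritical case already follows from Abrahams's condition.

**Theorem 3 (critical case).** Let $(\theta,a)$ be critical with $0<\theta<1$, and put $k=k(\theta,a)$. Suppose
$$\frac{p(i+1)}{p(i)}=\theta\Big(1+\frac{\beta+o(1)}i\Big),\qquad \frac{c_{l+1}}{c_l}=a\Big(1+\frac{\alpha+o(1)}l\Big).$$
Put $\kappa=\theta\psi_k'(\theta)/(d\,\psi_k(\theta))$ and $g(w)=\alpha+\beta\kappa/w$. Every optimal profile has the following properties.

(a) If $g(k)$ and $g(k+1)$ are negative, then eventually $x_l=k$.

(b) If both are positive, then eventually $x_l=k+1$.

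(c) If $g(k)>0>g(k+1)$, then $(x_0+\cdots+x_{l-1})/l\to-\beta\kappa/\alpha$.

The limit in (c) can be irrational, and then no optimal profile is eventually periodic. So the critical case in Theorem 2(c) is a true exception.

**Theorem 4 (periodic tails).** Suppose $p(i+m)=qp(i)$ for all large $i$, where $m\ge1$ and $0<q<1$. Suppose $c_l=P(l)a^l$ for all large $l$, where $P$ is a polynomial and $a>0$. Then some optimal profile is eventually periodic.

Two-sided geometric sources satisfy the hypothesis with $m=2$.

**Theorem 5 (blocks).** Let the symbols be $m$-tuples of independent geometric variables with parameter $\theta$, where $m\ge2$. Let $c_l=a^l$ with $aD>1$, and let $\theta=(aD)^{-u/v}$ with $u,v$ coprime positive integers. Let $s_0$ be the least $s\ge0$ with $\binom{s+m-1}{m-1}\ge D^u-1$.

Then there are an integer $j$, an eventually periodic sequence $(t_s)$, and an optimal code with the following lengths. For each $s\ge s_0$, the tuples with coordinate sum $s$ have length
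$$\lfloor (us+j)/v\rfloor+1,$$
except that $t_s$ of them are one letter shorter. Here $t_s=0$ unless $v\mid us+j$.

This code is the best in an explicit finite list that depends only on $D,m,u,v$. It can be computed exactly whenever $a$ is algebraic.

For each $a$ and $D$ these values of $\theta$ are dense in $(0,1)$. The case $D=m=2$, $a=1$ answers the question of [4] for all $\theta$ with $\log_2\theta$ rational.

**Methods.** Treating an infinite code tree as an integer sequence is Golin's idea [8], and the path formulation is due to Golin and Ma [9]. Section 6 adapts Blackwell's argument [5] on policies that remain optimal as a discount factor varies. Section 7 uses the standard Lagrangian sufficiency principle. We never use Huffman merging, whose failure for general costs is the obstacle identified in [2].

## 2. Profiles

From now on, a *profile* is any integer sequence with $x_0=1$ and $1\le x_l\le Dx_{l-1}$. Put $T(i)=\sum_{j\ge i}p(j)$ and
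$$N_l=1+d(x_0+\cdots+x_{l-1})-x_l,\qquad J(x)=\sum_{l\ge0}c_lT(N_l).\tag{4}$$
Then $N_0=0$ and $N_l-N_{l-1}=Dx_{l-1}-x_l$. So (4) agrees with the earlier definition of $N_l$.

**Lemma 1.** Suppose $J$ is finite for some profile. Then optimal codes exist, and their profiles are exactly the minimizers of $J$. Each such profile satisfies $x_l=o(D^l)$.

*Proof.* A code with profile $x$ has expected cost $\sum_l c_l\Pr[n>l]\ge J(x)$. Conversely, let $x$ be a profile with $N_l\to\infty$. Give length $l$ to the symbols $N_{l-1},\dots,N_l-1$. The partial Kraft sums are $1-x_lD^{-l}<1$, so these are the lengths of a code. Its cost is $J(x)$.

The profiles form a compact set in the product topology, and $J$ is lower semicontinuous. Hence $J$ has a minimizer $x$. If $N_l$ were bounded, then $x_l=Dx_{l-1}\ge2$ for all $l\ge L$, for some $L$. Replacing all these widths by 1 would increase every $N_l$ with $l\ge L$, and so lower $J$. Thus $N_l\to\infty$ for every minimizer, which proves the first claim.

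An optimal code has Kraft sum 1, since otherwise a sufficiently large length could be reduced by one. Hence $x_lD^{-l}\to0$. ∎

**Lemma 2 (bounded width).** Suppose $T(i+t)\le C\theta^tp(i)$ for all $i,t\ge0$, where $0<\theta<1$, and $c_{l+1}\le Ac_l$ for all $l$. Let $B\ge1$ be an integer with $(1+C)A\theta^{dB}\le1$. Then optimal codes exist, and all their widths are at most $B$.

*Proof.* Put $z=A\theta^{dB}<1$. The profile $\min(D^l,B)$ has finite cost, because its terms in (4) are $O(z^l)$.

Suppose an optimal profile has $x_l=h>B$. Replace $x_l,x_{l+1},\dots$ by $h-1$. This raises $N_l$ by one and saves $c_lp(N_l)$ at level $l$. The new value of $N_{l+t}$ is at least $N_l+dBt$. So the entire new cost of the levels after $l$ is at most
$$c_lp(N_l)\,\frac{Cz}{1-z}\le c_lp(N_l).$$
The old cost of those levels was positive. Hence $J$ has strictly decreased, a contradiction. ∎

## 3. Proof of Theorem 1

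Here $T(i)=\theta^i$, so $J(x)$ is $\theta$ times the sum (1) with $l=0$ and $y=x$.

For $h\ge1$, let $V_l(h)$ be the minimum of (1) subject to $y_l=h$ and $1\le y_{j+1}\le Dy_j$ for $j\ge l$. The minimum exists by compactness.

It is also finite. Take an optimal profile $x$ and set $y_j=\min(Dy_{j-1},x_j)$ for $j>l$. Since $x_j=o(D^j)$, eventually $y_j=x_j$. From then on, the terms of (1) are a fixed multiple of the terms of $J(x)$.

Splitting off the first term of (1) gives
$$V_l(h)=c_l\theta^{-h}+\theta^{dh}\min_{1\le y\le Dh}V_{l+1}(y).\tag{5}$$

**Convexity.** Define $V_l^n$ in the same way, with (1) truncated at $j=n$. These functions satisfy (5) for $l<n$, and $V_n^n(h)=c_n\theta^{-h}$.

They increase to $V_l$ as $n\to\infty$. Indeed, the admissible sequences whose $n$th partial sum is at most $\sup_{n'}V_l^{n'}(h)$ form nested nonempty compact sets, and these sets have a common point.

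Let $f$ be a nonnegative convex sequence. Then $W(y)=\min_{z\le y}f(z)$ has differences $\min(0,f(y+1)-f(y))$. So $h\mapsto W(Dh)$ is nonnegative, nonincreasing and convex.

A product of two sequences $f_1,f_2$ with these three properties is convex, because
$$-\Delta(f_1f_2)(h)=f_1(h)\,(-\Delta f_2(h))+f_2(h+1)\,(-\Delta f_1(h))$$
is nonincreasing. Here $\Delta$ is the forward difference.

Backward induction in (5) now shows that $V_l^n(h)-c_l\theta^{-h}$ is nonnegative and convex. The same holds in the limit. Thus $V_l$ is strictly convex and tends to infinity. Its set $K_l$ of minimizers is therefore one integer or two consecutive integers.

**Part (a).** If $x$ is optimal, each $x_l$ minimizes $V_l$ on $\{1,\dots,Dx_{l-1}\}$, since otherwise the tail could be improved.

Conversely, suppose each $x_l$ is such a minimizer. Iterating (5) and using $V_n\ge0$ shows that every partial sum of $J(x)$ is at most $\theta V_0(1)$. So $x$ is optimal.

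By strict convexity, the minimizers of $V_l$ on $\{1,\dots,y\}$ are the numbers $\min(y,k)$ with $k\in K_l$. This proves (a).

**Part (b).** We have $M_l\le V_l(1)<\infty$, and (2) follows by splitting off the first term. Let $K_l'$ be the set of minimizers in (2). Choose any $k_j\in K_j'$ for $j\ge l$. Iterating (2) shows that this sequence attains $M_l$.

Suppose $k_{j+1}\ge Dk_j+1$ for some $j\ge l$. Replace $(k_j,k_{j+1})$ by $(k_j+1,k_{j+1}-1)$. Only terms $j$ and $j+1$ of (1) change. Up to a positive factor, the change is
$$c_j\theta^{-k_j-1}(1-\theta)-c_{j+1}\theta^{dk_j-k_{j+1}}(1-\theta^D)\le\theta^{-k_j-1}(1-\theta)\big(c_j-\psi_0(\theta)c_{j+1}\big)<0 .$$
This is impossible, so the sequence is admissible in the definition of $V_l$.

Hence $V_l(k)=M_l$ for $k\in K_l'$. For every other $k$ we have $V_l(k)\ge c_l\theta^{-k}+\theta^{dk}M_{l+1}>M_l$. So $K_l=K_l'$. Inequality (3) says that the forward difference of the strictly convex expression in (2) is nonnegative at $k$.

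**Part (c).** Lemma 2 gives a code of finite cost. Since $V_l=a^lV_0$, all the sets $K_l$ equal one set $K$.

For $h\in K$, iterating (5) shows that the constant sequence $h$ gives (1), with $l=0$, the value $\min V_0$. For $h\notin K$ it gives a value at least $V_0(h)>\min V_0$. This value is $1/G(h)$, where $G(h)=\theta^h-a\theta^{Dh}$, or is infinite if $G(h)\le0$.

So $K$ is the set of maximizers of $G$. The claim follows from
$$G(h)-G(h+1)=\theta^h(1-\theta)\big(1-a\psi_h(\theta)\big).\qquad∎$$

## 4. Proof of Theorem 2

### 4.1 Two exchange inequalities

We will change the width at the two ends of a constant run. One of these changes can violate the constraint $x_{j+1}\le Dx_j$. The next lemma shows that this does no harm.

**Lemma 3.** Let $x$ be optimal and $l\ge1$. Suppose $p(i+1)\ge\theta p(i)$ for $i\ge N_{l-1}(x)$, that $c_{j+1}\ge ac_j$ for $j\ge l$, and that $a\psi_0(\theta)>1$. Then $x$ minimizes $J$ among all sequences $y$ of positive integers with
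$$y_j=x_j\quad(j<l),\qquad N_j(y)\ge N_{l-1}(x)\quad(j\ge l).$$

*Proof.* By (4) and induction, the conditions $N_j(y)\ge0$ force $y_j\le D^j$. So the class is compact and contains a minimizer $y$. It also contains $x$. It therefore suffices to show that $y$ is a profile.

If it is not, then $N_{j+1}(y)<N_j(y)$ for some $j\ge l$, that is, $y_{j+1}>Dy_j$. Raise $y_j$ by one and lower $y_{j+1}$ by one. This lowers $N_j$ by one, raises $N_{j+1}$ by $D$, and leaves the other counts unchanged. The new sequence is still in the class.

Put $i=N_j(y)-1\ge N_{j+1}(y)$. Since $p$ is nonincreasing, $J$ changes by at most
$$c_jp(i)-c_{j+1}\big(p(i)+\cdots+p(i+d)\big)\le c_jp(i)\big(1-a\psi_0(\theta)\big)<0,$$
a contradiction. ∎

**Lemma 4.** Let $x$ be optimal, $l\ge1$ and $h=x_l$. Let $r$ be the least $t\ge1$ with $x_{l+t}\ne h$, or $r=\infty$ if there is none.

(i) Suppose $h\ge2$ and $x_j\le h$ for all $j\ge l$. With $N=N_l$,
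$$c_lp(N)\le\sum_{t=1}^{r}c_{l+t}\sum_{s=1}^d p(N+dht-s)+c_{l+r}\,p(N+dhr).\tag{6}$$

(ii) Suppose $h<Dx_{l-1}$, that $x_j\ge h$ for all $j\ge l$, and that the hypotheses of Lemma 3 hold. With $N=N_l-1$,
$$c_lp(N)\ge\sum_{t=1}^{r}c_{l+t}\sum_{s=1}^d p(N+dht+s)+c_{l+r}\,p(N+dhr).\tag{7}$$

In both inequalities the last term is omitted if $r=\infty$.

*Proof.* By (4), $N_{l+t}=N_l+dht$ for $t<r$. If $r$ is finite, $N_{l+r}=N_l+dhr+h-x_{l+r}$.

(i) Lower $x_l$ by one and, if $r$ is finite, raise $x_{l+r}$ by one. All widths after level $l$ remain at most $h\le D(h-1)$, and the result is a profile.

The count $N_l$ rises by one. The counts $N_{l+t}$ with $0<t<r$ fall by $d$, and $N_{l+r}$ falls by $D$. Later counts are unchanged.

The saving at level $l$ is the left side of (6). Since $N_{l+r}\ge N+dhr+1$ and $p$ is nonincreasing, the added cost is at most the right side. Optimality gives (6).

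(ii) Make the opposite changes. Since $h<Dx_{l-1}$, we have $N_l-1\ge N_{l-1}$. So the new sequence lies in the class of Lemma 3.

The added cost at level $l$ is the left side of (7). Since $N_{l+r}\le N+dhr$, the saving is at least the right side. Lemma 3 gives (7). ∎

We now evaluate these sums for geometric data. Divide the right side of (6) or (7) by $c_lp(N)$. Replace each $c_{l+t}/c_l$ by $a^t$ and each $p(N+i)/p(N)$ by $\theta^i$, noting that every offset $i$ is nonnegative. Call the result $E$. Put
$$\omega=a\theta^{dh},\qquad \rho=a\psi_{h-1}(\theta)\ \text{ for (6)},\qquad \rho=a\psi_h(\theta)\ \text{ for (7)}.$$
In both cases $\rho>\omega$, and the $t$th summand is $\omega^{t-1}(\rho-\omega)$. The last term is $\omega^r$. Therefore
$$E=1+(\rho-1)\sum_{t=0}^{r-1}\omega^t,$$
except when $r=\infty$ and $\omega\ge1$, in which case $\rho>1$ and $E=\infty$. Hence, for every $r$,
$$\rho<1\ \Longrightarrow\ E\le\rho,\qquad\qquad \rho>1\ \Longrightarrow\ E\ge\rho.\tag{8}$$

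### 4.2 The three parts

**Part (a).** The hypotheses of Lemma 2 hold for some $C$ and $A$, because the ratio bounds omit only finitely many indices. So $x$ is bounded.

Choose a level $j\ge l$ at which $h=\max_{j'\ge l}x_{j'}$ is attained. Suppose $h\ge k+1$. Then (6) at level $j$, together with (8), gives
$$1\le E\le a\psi_{h-1}(\theta)\le a\psi_k(\theta)<1,$$
a contradiction.

**Part (b).** Suppose $x_l<\min(Dx_{l-1},k)$. Let $j\ge l$ be the first level at which $h=\min_{j'\ge l}x_{j'}$ is attained. Then $h\le k-1$. Also $h<Dx_{j-1}$: this is assumed if $j=l$, and otherwise $h<x_{j-1}$.

Since $a\psi_0(\theta)\ge a\psi_{k-1}(\theta)>1$, Lemma 3 applies at level $j$. Then (7) and (8) give
$$1\ge E\ge a\psi_h(\theta)\ge a\psi_{k-1}(\theta)>1,$$
a contradiction.

**Part (c).** Let $k'=k$ in the noncritical case and $k'=k+1$ in the critical case. Choose $\theta^+\in(\theta,1)$ and $a^+>a$ with $a^+\psi_{k'}(\theta^+)<1$. If $k\ge2$, also choose positive $\theta^-<\theta$ and $a^-<a$ with $a^-\psi_{k-1}(\theta^-)>1$. If $k=1$, no lower bounds are needed.

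Choose $i_0$ and $l_0\ge1$ so that the two sequences of ratios obey these bounds for $i\ge i_0$ and $l\ge l_0$. Lemma 2, applied with $\theta^+$, gives existence and a width bound $B$. By (4), $N_{l-1}\ge l-B$.

Parts (a) and (b) now give
$$\min(Dx_{l-1},k)\le x_l\le k'\qquad\text{for all } l\ge\max(l_0,i_0+B).$$
So we may take
$$L=\max(l_0,i_0+B)+\lceil\log_Dk\rceil .$$

In the noncritical case, form a graph whose vertices are the triples $(l,N,h)$ with $0\le l\le L$, $0\le N\le dBL$ and $1\le h\le B$. For $h'\le Dh$, join $(l,N,h)$ to $(l+1,N+Dh-h',h')$ by an edge of weight $c_lT(N)$. Paths start at $(0,0,1)$. They end at a vertex $(L,N,k)$, which carries the terminal weight $\sum_{t\ge0}c_{L+t}T(N+dkt)$.

The weight of a path is the value of $J$ at the corresponding profile, continued with constant width $k$. Every optimal profile arises in this way. ∎

### 4.3 Example: the quadratic cost

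Let $D=2$, $\theta=3/5$ and $\varphi(l)=l^2$, so $c_l=2l+1$. The test (3) reads $\theta^{2k+1}M_{l+1}\le 2l+1$. The constant sequence 1 in (1) gives
$$\theta^3M_{l+1}\le\tfrac9{10}(2l+1)+\tfrac92,\tag{9}$$
with equality if $1\in K_j$ for all $j>l$.

Since $\theta+\theta^2<1$, Theorems 1(a) and 2(c) give $K_l=\{1\}$ for large $l$. Backward induction with (9) then gives $K_l=\{1\}$ for $l\ge23$ and $K_{22}=\{1,2\}$.

The ratio $M_{l+1}/c_l$ is strictly decreasing in $l$, because each $c_{l+1+t}/c_l$ is, and the infimum is attained. So $k=1$ fails the test for $l\le21$. By (9), $k=2$ passes it strictly for all $l\ge1$. Hence $K_l=\{2\}$ for $1\le l\le21$.

There are therefore exactly two optimal length sequences, one for each $n\in\{21,22\}$. Each has two codewords of each length $2,\dots,n$, three of length $n+1$, and one of every greater length.

## 5. Proof of Theorem 3

By Theorem 2(c), eventually $x_l\in\{k,k+1\}$. Put $w_l=(x_0+\cdots+x_{l-1})/l\ge1$. Then $N_l=d\,l\,w_l+O(1)$, and the distance from $w_l$ to $[k,k+1]$ tends to zero.

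**Claim.** For each $\varepsilon>0$ and all large $l$,
$$g(w_l)\le-\varepsilon\ \Longrightarrow\ x_l=k,\qquad\qquad g(w_l)\ge\varepsilon\ \Longrightarrow\ x_l=k+1 .$$

*Proof.* Let $l$ be large. If $x_l=k+1$, then (6) holds with $h=k+1$. If $x_l=k$, then (7) holds with $h=k$. In the second case we use that $k<Dx_{l-1}$, and that Lemma 3 applies with parameters slightly below $\theta$ and $a$, because $a\psi_0(\theta)>a\psi_k(\theta)=1$.

Put $\eta=\varepsilon/(2+2\kappa)$ and
$$a^\pm=a\Big(1+\frac{\alpha\pm\eta}l\Big),\qquad\theta^\pm=\theta\Big(1+\frac{\beta\pm\eta}{N_l}\Big).$$
Let $E^\pm$ be the sum $E$ formed with these parameters. Let $S$ be the right side of (6) or (7) divided by $c_lp(N)$. We regard its last term as having index $t=r$.

The terms with $t\le\sqrt l$ involve only cost indices $l+O(\sqrt l)$ and source indices $N_l+O(\sqrt l)$. On these ranges the ratios lie in $[a^-,a^+]$ and $[\theta^-,\theta^+]$. So these terms of $S$ lie between the corresponding terms of $E^-$ and $E^+$.

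For the remaining terms, note that $a\theta^{dk}<1$. Fix $\bar a>a$ and $\bar\theta\in(\theta,1)$ with $\gamma=\bar a\bar\theta^{dk}<1$. For large $l$, all the ratios involved, as well as $a^\pm$ and $\theta^\pm$, are bounded by $\bar a$ and $\bar\theta$ respectively. So the terms with $t>\sqrt l$ contribute $O(\gamma^{\sqrt l})$ to each of $S$, $E^-$ and $E^+$. Thus, uniformly in $r$,
$$E^--o(1/l)\le S\le E^++o(1/l).$$

In both cases the parameter $\rho$ of $E^\pm$ is
$$a^\pm\psi_k(\theta^\pm)=1+\frac{g(w_l)\pm\eta(1+\kappa/w_l)}l+O(l^{-2}),$$
and $\eta(1+\kappa/w_l)\le\varepsilon/2$.

If $g(w_l)\le-\varepsilon$ and $x_l=k+1$, then (6) and (8) give $1\le S\le1-\varepsilon/(2l)+o(1/l)$. If $g(w_l)\ge\varepsilon$ and $x_l=k$, then (7) and (8) give $1\ge S\ge1+\varepsilon/(2l)-o(1/l)$. Both are impossible for large $l$. ∎

Since $g$ is continuous and monotone, (a) and (b) follow from the claim.

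In case (c), $g$ is strictly decreasing, with zero $w^*=-\beta\kappa/\alpha\in(k,k+1)$. We have
$$w_{l+1}-w_l=\frac{x_l-w_l}{l+1}.$$
Fix $\delta>0$. For large $l$, the claim shows that $w_l\ge w^*+\delta$ forces $x_l=k$. Then $w_l$ decreases by at least $(w^*-k)/(l+1)$. The harmonic series diverges and all steps tend to zero, so $\limsup w_l\le w^*+\delta$. Symmetrically, $\liminf w_l\ge w^*-\delta$. This proves (c). ∎

**Example.** Let $D=2$ and $\theta=(\sqrt5-1)/2$. Let $p(i)=(1-\theta)^2(i+1)\theta^i$, the law of a sum of two geometric variables, and let $\varphi(l)=\log(1+l)$.

Then $a=k=\beta=1$, $\alpha=-1$ and $\kappa=\theta+2\theta^2=(5-\sqrt5)/2\in(1,2)$. Every optimal code has limiting mean width $(5-\sqrt5)/2$. This is irrational, so no optimal profile is eventually periodic.

## 6. Proof of Theorem 4

Put $\theta=q^{1/m}$. The ratio $p(i)/\theta^i$ is bounded above and away from zero. So Lemma 2 applies, with some $A>a$ and a width bound $B$ satisfying $A\theta^{dB}<1$.

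**States and moves.** A *state* is a pair $\sigma=(h,N\bmod m)$ with $1\le h\le B$. A *move* chooses $1\le h'\le\min(Dh,B)$ and leads to $\sigma'=(h',N'\bmod m)$, where $N'=N+Dh-h'$. For large $N$, the factor $\tau=T(N')/T(N)$ depends only on the state and the move.

A *policy* chooses one move at each state. There are finitely many policies.

**Choosing a policy.** For $a<z\le A$, let $U_z(\sigma)$ be the infimum of $\sum_{t\ge0}z^t\tau_1\cdots\tau_t$ over all sequences of moves from $\sigma$. It is finite, because we can raise the width to $B$ and keep it there. It satisfies
$$U_z(\sigma)=1+z\min_{\sigma\to\sigma'}\tau\,U_z(\sigma').$$
Iterating this equation shows that a policy attaining all these minima attains $U_z$.

Some single policy does so for every $z$ in a sequence $z_\nu\downarrow a$. Fix this policy, and let $b_t(\sigma)$ be the product of its first $t$ factors from $\sigma$. Each series $\sum_tb_t(\sigma)z^t$ has radius of convergence greater than $a$.

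**Passing to the cost $P(l)a^l$.** For an arbitrary move $\sigma\to\sigma'$ with factor $\tau$, define $e_t$ by
$$\sum_te_tz^t=1+z\tau\sum_tb_t(\sigma')z^t-\sum_tb_t(\sigma)z^t .$$
This series is nonnegative at each $z_\nu$. The function $f(y)=\sum_te_ta^t\exp(ty)$ is analytic near 0. Hence it either vanishes identically or has a positive first nonzero Taylor coefficient at 0.

For large $l$, Taylor's formula for $P$ gives
$$\sum_te_tc_{l+t}=a^l\sum_{j=0}^{\deg P}\frac{f^{(j)}(0)}{j!}P^{(j)}(l).$$
The polynomials $P^{(j)}$ have positive leading coefficients and strictly decreasing degrees. So this expression is nonnegative for all large $l$.

Put $W_l(\sigma)=\sum_tb_t(\sigma)c_{l+t}$. Since there are finitely many moves, there is an $L$ such that
$$W_l(\sigma)\le c_l+\tau W_{l+1}(\sigma')\qquad\text{for every move and all } l\ge L.\tag{10}$$

**Conclusion.** Let $x$ be an optimal profile, with states $\sigma_l$. Increase $L$ so that $N_L$ lies in the periodic part of the source. Multiplying (10) by $T(N_l)$ and telescoping gives
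$$T(N_L)W_L(\sigma_L)\le\sum_{l=L}^{n-1}c_lT(N_l)+T(N_n)W_n(\sigma_n).$$
Each $W_n(\sigma)$ is $a^n$ times a polynomial in $n$ of degree at most $\deg P$. So the last term is $O(c_nT(N_n))$, which tends to zero because $J(x)<\infty$.

The left side is the cost of following the policy from level $L$ onward. Hence following $x$ up to level $L$, and the policy afterwards, is optimal. The resulting profile is eventually periodic because there are finitely many states. ∎

## 7. Proof of Theorem 5

There are $\mu(s)=\binom{s+m-1}{m-1}$ tuples with sum $s$, each of probability proportional to $\theta^s$. Call the $H$ tuples with $s<s_0$ the *head* and the others the *tail*. We first solve the tail problem exactly for any rational Kraft budget $R\in(0,1]$.

**Step 1: filling the budget exactly.** For $j\in\mathbb Z$ put
$$n_j(s)=\lfloor(us+j)/v\rfloor+1,\qquad Q_j=\sum_{s\ge s_0}\mu(s)D^{-n_j(s)} .$$
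The numbers $Q_j$ are nonincreasing and satisfy $Q_{j+v}=Q_j/D$. So there is a unique $j=j(R)$ with $Q_j\le R<Q_{j-1}$. Splitting the sum by the residue of $s$ modulo $v$ shows that each $Q_j$ is a computable rational number.

Let $s_1<s_2<\cdots$ be the integers $s\ge s_0$ with $v\mid us+j$. They form an arithmetic progression with difference $v$. They are exactly the values of $s$ for which $n_{j-1}(s)=n_j(s)-1$. For all other $s$, the two lengths agree.

Shortening one codeword with sum $s_i$ adds $\delta_i=dD^{-n_j(s_i)}$ to the Kraft sum. We have
$$\delta_{i+1}=D^{-u}\delta_i,\qquad\sum_{i\ge1}\mu(s_i)\delta_i=Q_{j-1}-Q_j .$$
Put $R_1=R-Q_j$ and define
$$t_{s_i}=\min\big(\mu(s_i),\lfloor R_i/\delta_i\rfloor\big),\qquad R_{i+1}=R_i-t_{s_i}\delta_i .$$

Since $R_1<Q_{j-1}-Q_j$, there is a first $i$ with $t_{s_i}<\mu(s_i)$. For this $i$ we have $0\le R_{i+1}<\delta_i$. Because $\mu(s)\ge D^u-1$ throughout the tail, the later values $t_{s_{i+1}},t_{s_{i+2}},\dots$ are exactly the base-$D^u$ digits of $R_{i+1}/\delta_i$.

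This number is rational, so its digits are eventually periodic. Also $\sum_it_{s_i}\delta_i=R_1$.

Give the tail the lengths $n_j(s)$, and shorten $t_{s_i}$ of the codewords with sum $s_i$ by one letter. The Kraft sum is now exactly $R$. In particular, all lengths are positive. The cost is finite, since $\theta^sa^{us/v}=D^{-us/v}$ and $\mu$ is a polynomial. Call this the *canonical tail* for $R$.

**Step 2: the canonical tail is optimal.** Put $\lambda=(D/d)(aD)^{j/v}$ and $F_s(n)=\theta^s\varphi(n)+\lambda D^{-n}$. Then
$$F_s(n+1)-F_s(n)=D^{-n}\big((aD)^{\,n-us/v}-(aD)^{j/v}\big),$$
which has the sign of $vn-us-j$. So $n_j(s)$ minimizes $F_s$. When $v\mid us+j$, so does $n_j(s)-1$.

Thus every length $n$ of the canonical tail minimizes its $F_s$. Let $n'$ be any other tail lengths with Kraft sum at most $R$. Summing over the tail tuples gives
$$\sum\theta^s\varphi(n')+\lambda R\ \ge\ \sum F_s(n')\ \ge\ \sum F_s(n)\ =\ \sum\theta^s\varphi(n)+\lambda R .$$

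**Step 3: finitely many heads suffice.** Step 1 supplies a code of finite cost, so an optimal code exists by Lemma 1. Let $R>0$ be one minus the Kraft sum of its head. By Step 2 we may replace its tail by the canonical tail for $R$.

We claim that $R\ge2^{-H}$. Subtract the Kraft terms of the head from 1 in order of nondecreasing length. Just before $D^{-n}$ is subtracted, the remainder is an integer multiple of $D^{-n}$ and is larger than $D^{-n}$. So each subtraction leaves at least half of the remainder, which proves the claim.

It follows that $j(R)\le j^*$, where $j^*=j(2^{-H})$. In an optimal code, a strictly more probable symbol never has a longer codeword. So all head lengths are at most $n_{j^*}(s_0)$.

The required list therefore consists of all heads with lengths at most $n_{j^*}(s_0)$ and Kraft sum less than 1, each completed by its canonical tail. It depends only on $D,m,u,v$.

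The cost of each listed code is a finite sum of polynomial-times-geometric series. It is therefore an explicit element of $\mathbb Q(a,\theta)$. If $a$ is algebraic, so is $\theta$, and these costs can be compared exactly. ∎

**Example.** Take binary codes, expected length, pairs, and $\theta=2^{-2/3}$, a value not covered by [4]. Give each pair with sum $s\ge0$ the length $\lfloor(2s+10)/3\rfloor$. These lengths have Kraft sum $11/12$.

For each $s\equiv1\pmod3$, shorten one codeword by one bit. This adds $\frac1{16}+\frac1{64}+\cdots=\frac1{12}$, so the Kraft sum becomes 1. Every length minimizes $F_s$ with $j=7$. The argument of Step 2, applied to all pairs, shows that the code is optimal.

## 8. What remains open

These results do not give optimal codes for power laws. Theorem 3 does not treat the case $g(k)<0<g(k+1)$ or the cases where $g$ vanishes at $k$ or $k+1$. Theorem 5 settles the dense family with rational logarithm proposed in [4], but not the alternative family of all rational $\theta$.

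## References

1. J. Abrahams, Huffman-type codes for infinite source distributions, *J. Franklin Inst.* 331B (1994).
2. M. B. Baer, Optimal prefix codes for infinite alphabets with nonlinear costs, *IEEE Trans. Inf. Theory* 54 (2008); arXiv:cs/0511003.
3. M. B. Baer, Source coding for quasiarithmetic penalties, *IEEE Trans. Inf. Theory* 52 (2006); arXiv:cs/0508084.
4. F. Bassino, J. Clément, G. Seroussi, A. Viola, Optimal prefix codes for pairs of geometrically distributed random variables, *IEEE Trans. Inf. Theory* 59 (2013); arXiv:1102.2413.
5. D. Blackwell, Discrete dynamic programming, *Ann. Math. Statist.* 33 (1962).
6. L. L. Campbell, Definition of entropy by means of a coding problem, *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 6 (1966).
7. R. G. Gallager, D. C. Van Voorhis, Optimal source codes for geometrically distributed integer alphabets, *IEEE Trans. Inf. Theory* 21 (1975), 228–230.
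8. M. J. Golin, A combinatorial approach to Golomb forests, *Theoret. Comput. Sci.* 263 (2001), 283–304.
9. M. J. Golin, K. K. Ma, Algorithms for constructing infinite Huffman codes, Tech. Rep. HKUST-TCSC-2004-07 (2004).
10. S. W. Golomb, Run-length encodings, *IEEE Trans. Inf. Theory* 12 (1966), 399–401.
11. P. A. Humblet, Optimal source coding for a class of integer alphabets, *IEEE Trans. Inf. Theory* 24 (1978).
12. A. Kato, T. S. Han, H. Nagaoka, Huffman coding with an infinite alphabet, *IEEE Trans. Inf. Theory* 42 (1996).
13. M. Klimesh, R. J. McEliece, Existence, uniqueness, and optimality of sibling-property codes for infinite sources, *Proc. IEEE ISIT* (2006).
14. T. Linder, V. Tarokh, K. Zeger, Existence of optimal prefix codes for infinite source alphabets, *IEEE Trans. Inf. Theory* 43 (1997), 2026–2028.
15. H. Liu, W. Yan, About optimal prefix codes over countably infinite alphabets: probabilistic intervals for the codeword lengths assignment, arXiv:2604.17443 (2026).
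16. N. Merhav, G. Seroussi, M. J. Weinberger, Optimal prefix codes for sources with two-sided geometric distributions, *IEEE Trans. Inf. Theory* 46 (2000).
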